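\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Positive Mass Theorem for Free Boundary Discs in the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider compact three-manifolds of non-negative scalar curvature bounded by two discs that meet orthogonally. Of the first disc, we only know that its mean curvature is at least two. The second has a free boundary isometric embedding $F$ into the unit ball, and T. Koerber conjectured that its Brown-York type mass is non-negative. We show that this fails for every boundary metric and that the mass has to be replaced by a vector, obtained by weighting the integrand with $F$. Our main result is a positive mass theorem, with rigidity, for this vector. It applies to small discs with a lower bound on their principal curvatures, and the manifold need not be close to a flat one or have simple topology. We also show that no such theorem holds for large discs.
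\end{abstract}
\maketitle

\section{Introduction}
A basic question about scalar curvature is how much of a compact manifold can be read off from its boundary. The model answer is due to Y. Shi and L.-F. Tam, see \cite{ST}. Suppose that a compact three-manifold has scalar curvature $R\geq0$ and that its boundary is a sphere with positive Gauss curvature and positive mean curvature $H$. By the solution of the Weyl problem, see \cite{Nir}, the boundary is isometric to a convex surface in $\mathbb{R}^3$ with mean curvature $\bar H$. The Brown-York mass $\frac1{8\pi}\int(\bar H-H)$ is then non-negative and vanishes only for Euclidean domains.

This result has been extended in many directions. M.-T. Wang and S.-T. Yau compared with hyperbolic space, see \cite{WY}, while S. Lu and P. Miao compared with the Schwarzschild space, see \cite{LM}. Upper bounds for the total mean curvature of general boundaries were recently found by C. B\"ar and by G. Frenck, B. Hanke and S. Hirsch, see \cite{Baer,FHH}. For pointwise comparison theorems, we refer to \cite{KY,WWXZ}. All of these results use the metric on the entire boundary.

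In \cite{Koe}, T. Koerber asked whether mass can be detected from a part of the boundary. Let $B\subset\mathbb{R}^3$ be the closed unit ball and $\mathcal G$ the set of smooth metrics $h$ on the closed disc $\bar D$ with Gauss curvature $K>0$ and geodesic curvature one along $\partial D$. He proved that every $h\in\mathcal G$ is induced by an embedding $F:\bar D\to B$ that meets $\mathbb S^2$ orthogonally along its boundary, and that $F$ is unique up to the action of $O(3)$. The image cuts off a convex body $\Omega\subset B$. We write $\bar H$ for the mean curvature of $F$ and $\kappa$ for the minimum of its principal curvatures over $\bar D$.

A \emph{fill-in} of $h$ is a smooth, compact, connected and orientable Riemannian three-manifold with corners $(M,g)$ whose boundary consists of two discs $S$ and $\Sigma$ meeting orthogonally, such that $\Sigma=(\bar D,h)$ and
$$
R\geq0\ \text{ in }M,\qquad H_S\geq2\ \text{ on }S,\qquad H>0\ \text{ on }\Sigma.
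$$
Here, $H_S$ and $H$ are the mean curvatures with respect to the outward normals $\mu$ of $S$ and $\nu$ of $\Sigma$. Nothing is assumed about the metric of $S$. Conjecture 1.2 in \cite{Koe} states that $\int_\Sigma(\bar H-H)\geq0$ for every fill-in, with equality only for $\Omega$.

In this paper, we disprove the conjecture and prove a positive mass theorem that takes its place. The correct quantity turns out to be the vector
$$
\mathbf m=\int_\Sigma(\bar H-H)\,F\in\mathbb{R}^3 .
$$
\begin{thm}\label{main}
There is a universal constant $\Lambda$ with the following property. Let $h\in\mathcal G$ and let $a$ be a unit vector such that
\begin{equation}\label{cone}
\min_{\bar D}\,a\cdot F>\max\{\Lambda\diam(h),\,3/\kappa\}.
\end{equation}
Then every fill-in $(M,g)$ of $h$ satisfies $a\cdot\mathbf m\geq0$. Equality holds if and only if $F$ extends to an isometry from $M$ onto $\Omega$.
\end{thm}
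For instance, \eqref{cone} holds for every $a\in F(\partial D)$ if $\kappa\geq4$ and the diameter is small. Since $\diam(h)\leq\pi/\kappa$, the theorem also locates the mass: if $\kappa$ is large and $\mathbf m\neq0$, then $\mathbf m/|\mathbf m|$ lies within distance $O(1/\kappa)$ of $\Omega$. We have not computed $\Lambda$ and do not claim that the constant $3$ is optimal. For the corresponding pointwise comparison, no bound on $\kappa$ is needed.
\begin{thm}\label{pointwise}
Let $h\in\mathcal G$ with $\diam(h)<1/\Lambda$ and let $(M,g)$ be a fill-in of $h$ with $H\geq\bar H$. Then $F$ extends to an isometry from $M$ onto $\Omega$.
\end{thm}
The next two results show that both the weight and a restriction on the size are forced. Given $p\in\mathbb S^2$ and $r>0$, we denote the free boundary spherical cap of radius $r$ around $p$ by
$$
\Sigma_r=\{x\in B:|x-\sqrt{1+r^2}\,p|=r\}.
$$
\begin{thm}\label{weights}
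Let $h\in\mathcal G$ and $W\in C^0(\bar D)$. If $\int_\Sigma W(\bar H-H)\geq0$ for every fill-in of $h$, then $W=a\cdot F$ for some $a\in\mathbb{R}^3$. In particular, every $h\in\mathcal G$ has a fill-in with $\int_\Sigma(\bar H-H)<0$.
\end{thm}
\begin{thm}\label{large}
If $r$ is sufficiently large, then $\Sigma_r$ has a fill-in with $H>\bar H$ at every point.
\end{thm}
The condition $H_S\geq2$ thus behaves like the condition $R\geq6$ in the conjecture of M. Min-Oo on the hemisphere. That conjecture was disproved by S. Brendle, F. Marques and A. Neves, see \cite{BMN}, whose strategy we adapt for Theorem \ref{large}. Smaller geodesic balls in the sphere are locally rigid, see \cite{BM,GW}, and Y. Zhang and B. Zhao recently proved the rigidity of small ones among arbitrary fill-ins, see \cite{ZZ}. Their theorem is the closest counterpart of Theorem \ref{pointwise} known to us. It concerns a round boundary and a pointwise bound for $H$, and its proof is different from ours.

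Let us outline the proof of Theorem \ref{main}. Doubling across $S$ only exploits that $H_S\geq0$, and the ball has no end in which the positive mass theorem could be applied. We use a harmonic function $u$ with the non-linear boundary condition
$$
\partial_\mu u=u\,|\nabla u|\quad\text{on }S,
$$
which is satisfied by $a\cdot x$ in $B$. If D. Stern's level set formula, see \cite{Stern,BS}, is weighted with $u$ itself, all terms that involve the unknown geometry of $S$ combine to $-(H_S-2)\,u\,|\nabla u|$. This yields the desired inequality on a spherical cap of a fixed size, up to an error that is quadratic in $H-\bar H$. To remove the error, we join $\Sigma$ to this cap by a free boundary version of the quasi-spherical extensions in \cite{Bar,ST,LM}. The mass decreases along the extension, and we show that it loses a definite fraction of the error at each dyadic scale. The main obstacle is that the mean curvature might concentrate on small sets. We rule this out with a spinorial inequality of O. Hijazi and S. Montiel, see \cite{HM}.

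Section 2 treats the linearised problem and contains the proofs of Theorems \ref{weights} and \ref{large}. Section 3 collects facts about fill-ins. The level set argument is given in Section 4 and the extensions are studied in Section 5. Theorems \ref{main} and \ref{pointwise} are proved in Section 6. The appendix contains explicit counterexamples to the conjecture.

\section{The linearised problem}
\subsection{Potentials}
In this subsection, $(M,g)$ is any compact, connected three-manifold with corners whose boundary consists of two smooth surfaces $S$ and $\Sigma$ meeting orthogonally. Their second fundamental forms are $A_S$ and $A$. Given a symmetric two-tensor $k$, primes denote derivatives along $g+tk$ at $t=0$. Recall that
$$
R'=-\Delta\tr k+\dv\dv k-\langle\Rc,k\rangle,\qquad 2H'=\partial_\nu\tr k-(\dv k)(\nu)-\dv_\Sigma \big(k(\nu,\cdot)|_{T\Sigma}\big)-\langle A,k\rangle,
$$
and similarly for $H_S'$. With $L^*V=\nabla^2V-(\Delta V)g-V\Rc$, integration by parts gives
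\begin{equation}\label{green}
\begin{aligned}
\int_MVR'+2\int_SVH_S'+2\int_\Sigma VH'={}&\int_M\langle L^*V,k\rangle-\int_S\langle VA_S-(\partial_\mu V)g|_S,k\rangle\\
&-\int_\Sigma\langle VA-(\partial_\nu V)g|_\Sigma,k\rangle-2\int_{\partial\Sigma}Vk(\mu,\nu).
\end{aligned}
\end{equation}
We call $V$ a \emph{potential} if $L^*V=0$ in $M$ and $VA_S=(\partial_\mu V)g|_S$ on $S$; cf. \cite{Sheng}. The first equation is equivalent to $\nabla^2V=V(\Rc-\frac12Rg)$. Hence $(V,\nabla V)$ solves a linear ordinary differential equation along every curve and vanishes nowhere unless $V=0$. If $M\subset B$ and $S\subset\mathbb S^2$, the potentials are the linear functions $V_a(x)=a\cdot x$.

Let $\mathcal X(M)$ be the space of smooth symmetric two-tensors $k$ with $k(\cdot,X)=0$ for all $X\in T\Sigma$. For such $k$, the metrics $g+tk$ have the same induced metric and the same normal direction along $\Sigma$ as $g$. In particular, $S$ and $\Sigma$ remain orthogonal.
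\begin{lem}\label{dual}
Let $\alpha,\beta,\gamma$ be finite signed measures on $M,S,\Sigma$ such that
$$
\int R'\,d\alpha+2\int H_S'\,d\beta+2\int H'\,d\gamma=0\qquad\text{for all }k\in\mathcal X(M).
$$
Then there is a potential $V$ which is the density of each of the three measures.
\end{lem}
\begin{proof}
In the interior, $L^*\alpha=0$ in the sense of distributions. The trace of this equation is elliptic, so $\alpha$ has a smooth density $V$ there. By the ordinary differential equation above, $V$ extends smoothly to $M$. Subtracting the measures with density $V$ and using \eqref{green}, we obtain measures $\alpha_0,\beta_0,\gamma_0$, the first one supported in $\partial M$, with
$$
\int R'\,d\alpha_0+2\int H_S'\,d\beta_0+2\int H'\,d\gamma_0=\int_S\langle VA_S-(\partial_\mu V)g|_S,k\rangle .
$$
Let $x_S,x_\Sigma\geq0$ be defining functions of the faces, with unit gradient along them. Let $\psi$ be smooth and let $\phi$ have compact support and equal $t^2$ near $t=0$. As $\sigma\to0$, the tensors $k=\psi\,\sigma^2\phi(x_\Sigma/\sigma)\,g$ tend to $0$ in $C^1$, while $R'\to-4\psi\mathbf 1_\Sigma$ pointwise and boundedly. Thus $\alpha_0$ vanishes on $\Sigma$. The same argument with $x_S$, and with $\psi=0$ near $\Sigma$, gives $\alpha_0=0$.

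The choices $k=\psi x_\Sigma g$ and $k=\psi x_Sg$, where $\psi$ vanishes near the other face, now show that $\gamma_0$ and $\beta_0$ are supported in $\partial\Sigma$. Tensors that vanish near $\Sigma$ then give the boundary condition for $V$. Finally, $k=\psi\,x_S\,dx_\Sigma^2$ satisfies $2H_S'=-\psi$ and $H'=0$ on $\partial\Sigma$, so that $\beta_0=0$. Likewise, $k=\psi\,x_\Sigma\,dx_S^2$ gives $\gamma_0=0$.
\end{proof}
We will combine this lemma with the following form of the Hahn-Banach theorem. Let $X$ be compact and suppose that an affine subspace of $C^0(X)$ contains no strictly positive function. Then there is a non-zero, non-negative measure which is non-positive on the subspace and hence annihilates its linear part.

\subsection{Counterexamples}
\begin{proof}[Proof of Theorem \ref{weights}]
Let $\bar g$ be the Euclidean metric. For $k\in\mathcal X(\Omega)$, the triple $(R',H_S',\int_\Sigma WH')$ is never strictly positive. Otherwise, $\bar g+tk$ would be a fill-in violating the hypothesis for small $t>0$. By the Hahn-Banach theorem and Lemma \ref{dual}, there are $\lambda\geq0$ and $a\in\mathbb{R}^3$, not both zero, such that $\lambda W=a\cdot F$. As $F(\bar D)$ lies in no plane, we have $\lambda>0$. For the same reason, the function $1$ is not of the form $a\cdot F$.
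\end{proof}
\begin{proof}[Proof of Theorem \ref{large}]
Write $x=(x',x_3)$. We choose a smooth radial function $f$ on $\bar D$ with
$$
\Delta f<0,\qquad f=-|x'|\ \text{ near }\partial D,\qquad\int_D|\nabla f|^2>2\pi .
$$
To do so, let $\phi(s)=-sf'(s)$ be a multiple of $s^2$ near $0$, equal to $s$ near $1$, and such that $\phi'>0$ on $(0,1]$. The integral equals $2\pi\int_0^1\phi^2s^{-1}ds$, which is large if $\phi$ reaches $1/2$ early.

For small $t$, let $M_t=\{x\in B:x_3\geq-tf(x')\}$. Its lower face is conical near $\mathbb S^2$, hence orthogonal to $\mathbb S^2$, and has mean curvature $-t\Delta f+O(t^2)$. We choose a smooth family of diffeomorphisms $\Phi_t:M_0\to M_t$ with $\Phi_0=\operatorname{id}$ that map $(x',0)$ to the point of the lower face over $x'/\sqrt{1+t^2}$, and such that $d\Phi_t(e_3)$ is normal to this face. The metric induced on $\bar D=\{x_3=0\}\cap B$ is $h_0+t^2q_t$, where $h_0$ is the flat metric and $q_0=df\otimes df-h_0$. We extend tensors from $\bar D$ to $M_0$ by means of the projection $x\mapsto x'$. For $k\in\mathcal X(M_0)$, the metric $g_t=\Phi_t^*\bar g+t^2(k-q_t)$ induces $h_0$ on $\bar D$, has $e_3$ as a normal there, and satisfies
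$$
R=t^2R'(k-q_0)+O(t^3),\qquad H_S=2+t^2H_S'(k-q_0)+O(t^3),\qquad H=-t\Delta f+O(t^2).
$$
We claim that $R'(k-q_0)>0$ and $H_S'(k-q_0)>0$ for some $k$. If not, the Hahn-Banach theorem and Lemma \ref{dual} provide a non-zero potential $V\geq0$ that vanishes on $\bar D$ and satisfies $\int VR'(-q_0)+2\int_SVH_S'(-q_0)\leq0$. Up to scaling, $V=x_3$. By \eqref{green}, the left-hand side then equals $\int_D\tr q_0>0$, a contradiction.

For this $k$ and a fixed small $t>0$, we have $R>0$, $H_S>2$ and $H>0$. As $r\to\infty$, the metrics $h_r$ of the suitably parametrised caps $\Sigma_r$ converge smoothly to $h_0$, while $\bar H=2/r\to0$. Thus $g_t+h_r-h_0$ is the desired fill-in.
\end{proof}

\section{Basic properties of fill-ins}
A \emph{piecewise smooth fill-in} is obtained from a fill-in by attaching finitely many smooth Riemannian cylinders $\bar D\times[0,1]$ to $\Sigma$, one on top of the other. Each cylinder is required to have $R\geq0$, and its side has to have mean curvature at least $2$ and be orthogonal to the top and the bottom. Along each interface, the induced metrics have to agree and the mean curvatures of the inner and outer piece have to satisfy $H_-\geq H_+$, both with respect to the normal pointing into the outer piece. The sides are added to $S$ and the last top is called the outer face.

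We define the smooth structure near an interface by the flows of vector fields that are tangent to $S$ and equal to the unit normal along the interface. The metric is then continuous. The following lemma is a variant of the smoothing results in \cite{Miao,BMN}.
\begin{lem}\label{smooth}
Let $Z$ be a compact two-sided surface in a three-manifold $N$ that meets $\partial N$ orthogonally along $\partial Z$. Let $g$ be a continuous metric which is smooth up to $Z$ from either side, with $R>0$ on both sides and $H_->H_+$ along $Z$. Then $g$ can be changed in a neighbourhood of $Z$ of width $O(\sigma)$ to a smooth metric $g_\sigma$ with $R>0$. As $\sigma\to0$, these metrics are bounded in $C^1$ and converge uniformly to $g$. In this neighbourhood, the mean curvature of $\partial N$ differs by $O(\sigma)$ from a convex combination of its two one-sided limits at the nearest point of $\partial Z$.
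\end{lem}
\begin{proof}
In a collar of $Z$ with coordinate $t$, we extend both metrics smoothly and write $g_+=g_-+tT$. Let $\phi$ be smooth with $\phi(t)=\max\{t,0\}$ for $|t|\geq1$, such that $\phi''$ is even and non-increasing in $|t|$. Then $\phi'(1-\phi')\leq\phi''$. We put $g_\sigma=g_-+\sigma\phi(t/\sigma)T$ and $\theta=\phi'(t/\sigma)$. For $|t|\leq\sigma$, the two-jet of $g_\sigma$ is the combination of those of $g_-$ and $g_+$ with weights $1-\theta$ and $\theta$, up to $O(\sigma)$ and up to the term $\sigma^{-1}\phi''T$ in $\partial_t^2g_\sigma$. The mean curvature of $\partial N$ is affine in the first derivatives of the metric, which gives the last claim. The scalar curvature is linear in the second and quadratic in the first derivatives, so
$$
R(g_\sigma)=(1-\theta)R_-+\theta R_++O(\theta(1-\theta))+O(\sigma)+\sigma^{-1}\phi''\big(2|\nabla t|(H_--H_+)+O(\sigma)\big).
$$
This is positive for small $\sigma$.
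\end{proof}
\begin{lem}\label{approx}
A piecewise smooth fill-in $(M,g)$ carries smooth metrics $g_j$ with $R>0$ and $H_S>2$ that are conformal to $g$ near the outer face and converge to $g$ smoothly away from the interfaces.
\end{lem}
\begin{proof}
On the first piece, we choose a smooth function $\varphi$ with $\Delta\varphi<0$, by solving $\Delta\varphi=-1$ on a slightly larger manifold with boundary. We extend it to each cylinder by $\varphi(\cdot,0)+1-e^{ct}$. If $c$ is large, then $\Delta\varphi<0$ and the normal derivative jumps down across the interface. After subtracting a constant, we also have $\partial_\mu\varphi>\varphi$ on $S$. For small $\sigma>0$, the metric $e^{2\sigma\varphi}g$ satisfies $R>0$, $H_S>2$ and $H_->H_+$. We now apply Lemma \ref{smooth}.
\end{proof}
Let $\Sigma\subset B$ be a strictly convex free boundary disc. We say that a positive continuous function $z$ on $\Sigma$ is \emph{fillable} if $\Sigma$ is the outer face of a piecewise smooth fill-in with $H\geq z\bar H$. Such functions cannot concentrate too much.
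\begin{lem}\label{spin}
There is a universal constant $c_0\geq1$ such that, if $r\leq1$ and $z$ is fillable on $\Sigma_r$, every Lipschitz function $\psi$ satisfies
$$
\int_{\Sigma_r}z\,\psi^2\leq\int_{\Sigma_r}z^{-1}\big(r|\nabla\psi|+c_0|\psi|\big)^2 .
$$
\end{lem}
\begin{proof}
We use \cite[Proposition 10]{HM}: if a compact spin manifold has $R\geq0$ and boundary mean curvature $H>0$, then $\int H|\Psi|^2\leq4\int H^{-1}|\mathcal D\Psi|^2$ for every spinor field $\Psi$ on the boundary, where $\mathcal D$ is the Dirac operator of the boundary. Recall that orientable three-manifolds are spin.

By monotonicity in $z$, we may assume that $H=2z/r$. We double the metrics $g_j$ from Lemma \ref{approx} across $S$ and apply Lemma \ref{smooth} with $Z=S$. This gives smooth manifolds with $R>0$ whose boundary is the double of $\Sigma_r$. As $\sigma\to0$ and then $j\to\infty$, the boundary mean curvature converges uniformly to the even extension of $H$.

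Rescaling the polar angle identifies the double of $\Sigma_r$ with $\mathbb S^2$. Its metric, multiplied by $r^{-2}$, is then equivalent to the round one and Lipschitz, uniformly for $r\leq1$. We fix a unit spinor field $\Phi$ on $\mathbb S^2$ and transfer it to the other metrics by the canonical identification of the spinor bundles. Then $|\mathcal D\Phi|$ is controlled pointwise by the one-jet of the metric. In particular, $|\mathcal D\Phi|\leq c_0/r$ in the limit, away from the equator. We extend $\psi$ evenly, take $\Psi=\psi\Phi$ and pass to the two limits by dominated convergence.
\end{proof}

\section{A mass estimate with quadratic error}
Let $p$ and $a$ be unit vectors with $b=a\cdot p>0$. In this section, we rescale by $1/b$ and use the coordinate $y=(x-p)/b$. The unit ball and the function $V_a/b$ become
$$
B_b=\{y:|p+by|\leq1\},\qquad V=1+a\cdot y .
$$
The sphere $\partial B_b$ has mean curvature $2b$, and $\partial_\mu V=bV$ there. An \emph{$\epsilon$-modification} of $B_b$ is a smooth, compact, connected and orientable three-manifold $N$, bounded by a sphere, that arises from $B_b$ by replacing $\{|y|<\epsilon\}$ with some other piece. We put $|y|=0$ on that piece and write $H_S$ for the mean curvature of the boundary.
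\begin{prop}\label{key}
There are universal positive constants $b_0,\epsilon,\delta_0,C$ and an integer $n_0$ with the following property. Let $b\leq b_0$ and let $g$ be a smooth metric with $H_S>0$ on an $\epsilon$-modification $N$ of $B_b$. Suppose that
$$
R\geq0\text{ and }H_S\geq2b\text{ on }\{|y|\leq2\epsilon\},\qquad g=\bar g\text{ on }\{|y|\geq5\epsilon\},\qquad\delta=|g-\bar g|_{C^{n_0}(\{|y|\geq\epsilon\})}\leq\delta_0 .
$$
Then, with $U=\{2\epsilon\leq|y|\leq5\epsilon\}$,
$$
\int_UVR+2\int_{U\cap\partial N}V(H_S-2b)\leq C\delta^2 .
$$
\end{prop}
We put $l=1/20$. We will choose $n_0$ large and then $b_0$, an auxiliary radius $\epsilon_1\leq l$, the radius $\epsilon\leq\epsilon_1/10$ and $\delta_0$ small, in this order. In this section, $c$ denotes universal constants that do not depend on $b_0$, $\epsilon_1$ or $\epsilon$.

\subsection{A capillary boundary value problem}
We choose a smooth, strictly convex body $B'$ with
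$$
B_b\cap\{|y|\leq6l\}\subset B'\subset B_b\cap\{|y|\leq7l\}
$$
and remove $B_b\setminus B'$ from $N$. The new boundary $S'$ is a strictly mean convex sphere.

As in \cite{BKKS}, we simplify the topology with \cite[Lemma 4.1]{HI}. That lemma concerns a complete asymptotically flat three-manifold from which one removes the closure of the union of all closed immersed minimal surfaces, together with the bounded components of its complement. The completion of what remains has minimal boundary and is diffeomorphic to $\mathbb{R}^3$ minus finitely many disjoint balls. To apply it, we attach to $S'$ an asymptotically flat end foliated by strictly mean convex spheres. By the maximum principle, closed minimal surfaces avoid a neighbourhood of this end. They also avoid $\{|y|>\epsilon\}$, where $|y|^2$ is strictly convex. Discarding the end again, we obtain a compact, simply connected manifold $N_0$ which contains $B'\cap\{|y|>\epsilon\}$ and is bounded by $S'$ and finitely many minimal spheres.

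Let $\zeta:S'\to[0,1]$ be a fixed cut-off function of $|y|$ with $\zeta=1$ for $|y|\leq4l$ and $\zeta=0$ for $|y|\geq5l$. Given $\tau\in(0,1/2)$, let $\phi$ be a smooth, non-decreasing function that vanishes near $0$, equals $1$ on $[\tau,\infty)$ and satisfies $t\phi'(t)\leq\tau$. We put
$$
n(t)=t\phi(t),\qquad\gamma(u)=\frac{bu}{\sqrt{1-b^2u^2}}\quad\text{for }0\leq u\leq2,
$$
and extend $\gamma$ smoothly to $\mathbb{R}$ such that $|\gamma|+|\gamma'|\leq cb$. Denoting the connection of the boundary by $\nabla_\partial$, we consider the problem
\begin{equation}\label{bvp}
\begin{dcases}
\Delta u=0&\text{in }N_0,\\
\partial_\mu u=\zeta\,\gamma(u)\,n(|\nabla_\partial u|)+(1-\zeta)\big(\partial_\mu V-20(u-V)\big)&\text{on }S',\\
\partial_\mu u=0&\text{on }\partial N_0\setminus S'.
\end{dcases}
\end{equation}
Where $\zeta=1$, $0\le u\le 2$ and $|\nabla_\partial u|\geq\tau$, the second line says that $\partial_\mu u=b\,u\,|\nabla u|$. Note that $V$ satisfies \eqref{bvp} in $\{|y|\geq5\epsilon\}$.
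\begin{lem}\label{exist}
The problem \eqref{bvp} has a smooth solution with $|u-1|\leq1/2$ and without local extrema in $\{|y|\leq4l\}$. The norm $|\nabla_\partial^2u|_{L^4(\partial N_0)}$ is bounded independently of $\tau$. For $2\epsilon\leq r\leq l$, the $C^{1,1/2}$-norm of $u$ on $\{r\leq|y|\leq7l/2\}$ is bounded in terms of $r$ only.
\end{lem}
\begin{proof}
We begin with a-priori estimates. Constants violate the boundary condition on $\{5l\leq|y|\leq6l\}$. By the maximum principle, unique continuation and Hopf's lemma, every local extremum is therefore a boundary point with $\nabla_\partial u=0$, and $\partial_\mu u$ is positive at a maximum and negative at a minimum. Such a point lies in $\{\zeta<1\}$, and it follows that $|u-1|\leq\max_{B'}|V-1|+1/20<1/2$.

Let $D_r\subset\partial N_0$ be a disc so small that a neighbourhood of $D_{2r}$ in $N_0$, rescaled to unit size, is $C^{n_0}$-close to a Euclidean half-ball. The Dirichlet-to-Neumann map is an elliptic pseudodifferential operator of order one, see \cite[Chapters 7 and 13]{Tay}. The local $L^4$-estimate for this operator and scaling give
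$$
|\nabla_\partial^2u|_{L^4(D_r)}\leq c\big(|\nabla_\partial\partial_\mu u|_{L^4(D_{2r})}+r^{-3/2}\sup|u|\big).
$$
Since $0\leq n'\leq2$, the boundary condition implies
$$
|\nabla_\partial\partial_\mu u|\leq cb\big(|\nabla_\partial^2u|+|\nabla_\partial u|^2\big)+C'(1+|\nabla_\partial u|),
$$
where $C'$ depends on $B'$ only and may be omitted on $\{|y|\leq4l\}$. As $|u|\leq2$, the Gagliardo-Nirenberg inequality gives $|\nabla_\partial u|_{L^8(D_{2r})}^2\leq c(|\nabla^2_\partial u|_{L^4(D_{2r})}+r^{-3/2})$. Altogether,
$$
|\nabla_\partial^2u|_{L^4(D_r)}\leq cb_0|\nabla_\partial^2u|_{L^4(D_{2r})}+C''r^{-3/2}
$$
for all such discs, where $C''$ depends on $C'$ and $b_0$ and is universal on $\{|y|\leq4l\}$. If $b_0$ is small, the usual covering argument absorbs the first term on the right. We obtain local bounds for $u|_{\partial N_0}$ in $W^{2,4}\subset C^{1,1/2}$. The estimates for the Dirichlet problem now give the remaining claims.

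To prove existence, we replace $\gamma(u)$ by $\sigma\gamma(\hat u)$, where $\hat u\in C^{1,1/4}(N_0)$ and $\sigma\in[0,1]$. The estimates above persist, with constants depending on $|\hat u|_{C^{1}}$. Schauder estimates for the tangentially differentiated problem improve them to $C^{2,1/4}$, see \cite{Lie1}. The linearised boundary operator is oblique with zeroth-order coefficient $20(1-\zeta)\geq0$, which does not vanish identically. Hence the continuity method in $\sigma$ and the maximum principle give a unique solution $u(\hat u,\sigma)$. This defines a compact map which is constant for $\sigma=0$ and whose fixed points are bounded in $C^{1,1/2}$. By the Leray-Schauder theorem, there is a fixed point for $\sigma=1$. It is smooth by elliptic regularity.
\end{proof}
\begin{lem}\label{decay}
Let $\xi=u-V$ and $5\epsilon\leq r\leq l$. On $\{|y|\geq r\}$, there holds
$$
|\xi|\leq\Big(\frac{9r}{8|y|}\Big)^{1/2}\sup_{\{|y|=r\}}|\xi|\qquad\text{and}\qquad|\xi|\leq c\epsilon .
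$$
\end{lem}
\begin{proof}
On $\{|y|\geq5\epsilon\}$, the function $\xi$ is harmonic and satisfies
$$
|\partial_\mu\xi+20(1-\zeta)\xi|\leq cb\,\zeta\,(|\nabla_\partial\xi|+|\xi|)\quad\text{on }S'.
$$
Let $\lambda=|y|-\frac18\,p\cdot y$ and $\omega=\lambda^{-1/2}$. In $B'$, we have $|y|\leq\lambda\leq\frac98|y|<1$ and $\lambda\Delta\lambda\geq2>\frac32|\nabla\lambda|^2$. Thus $\Delta\omega<0$ and $|\nabla\omega|\leq\omega^3$. On $S'\cap\partial B_b$, there holds $\partial_\mu\lambda=-\frac18+O(b)$, whence $\partial_\mu\omega\geq\omega^3/20$. On $\{|y|\geq5l\}$, we have $|\nabla\omega|\leq4\omega$. For small $b_0$, it follows that
$$
\partial_\mu\omega+20(1-\zeta)\omega>cb\,\zeta\,(|\nabla_\partial\omega|+\omega)\quad\text{on }S'.
$$
Consequently, a positive maximum of $\pm\xi/\omega$ on $\{|y|\geq r\}$ is attained where $|y|=r$. This is the first claim.

Now let $r=5\epsilon$ and $\xi_0=\sup_{\{|y|=r\}}|\xi|$. Then $|u-1|\leq\xi_0/2+5r$ on $\{|y|=5r\}$. As $u$ has no local extrema in $\{|y|<5r\}$, the same bound holds there. Hence $\xi_0\leq\xi_0/2+6r$, and the second claim follows.
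\end{proof}
By interpolation between these two lemmas, $|\nabla\xi|\leq1/10$ on $\{\epsilon_1\leq|y|\leq7l/2\}$ if $\epsilon$ is small in terms of $\epsilon_1$. The boundary condition in this region is then a smooth oblique condition that does not involve $\tau$. Schauder theory gives universal bounds for the derivatives of $u$ near $\{2l\leq|y|\leq3l\}$. There, $\xi$ solves a homogeneous linear oblique problem with controlled coefficients, so that
\begin{equation}\label{c2}
|\xi|_{C^2(\{2l\leq|y|\leq3l\})}\leq c\beta,\qquad\text{where }\beta=\sup_{\{|y|\geq l\}}|\xi|\leq c\epsilon .
\end{equation}
Let $\zeta_1$ be a fixed cut-off function with $\zeta_1=1$ for $|y|\leq2l$ and $\zeta_1=0$ for $|y|\geq3l$. We define
$$
v=\zeta_1u+(1-\zeta_1)V\geq1/2 .
$$
\begin{lem}\label{euler}
There holds $v(N_0)=V(B')$. If $t$ is a regular value of $v$ and of $v|_{\partial N_0}$, then $\Gamma_t=\{v=t\}$ has Euler characteristic at most one.
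\end{lem}
\begin{proof}
By Lemma \ref{exist} and \eqref{c2}, $v$ has no local extremum in $\{|y|\leq3l\}$. Its only local extrema are thus the maximum point and the minimum point of $V$ on $B'$. Hence $\{v>t\}$ and $\{v<t\}$ are connected. Since $N_0$ is simply connected, every component of $\Gamma_t$ separates, and so $\Gamma_t$ is connected. If it is non-empty, it has a boundary because $S'$ is connected and contains both extremal points.
\end{proof}

\subsection{A weighted level set inequality}
We abbreviate $\rho=|\nabla v|$ and $I=\int_{\{\rho>0\}}\rho^{-1}|\nabla^2v|^2$.
\begin{lem}\label{stern}
As $\tau\to0$ with $(N,g)$ fixed, there holds
$$
\frac14I+\frac12\int_Uv\rho R+\int_{U\cap S'}v\rho\,(H_S-2b)\leq c\beta^2+o(1).
$$
\end{lem}
\begin{proof}
Where $\rho>0$, let $Y=\nabla\rho-\rho^{-1}\Delta v\,\nabla v$ and $X=vY+(2-\rho)\nabla v$. As in \cite{Stern}, the Bochner formula and the Gauss equation of the level sets give
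$2\rho\dv Y=|\nabla^2v|^2-(\Delta v)^2+(R-2K_\Gamma)\rho^2$, where $K_\Gamma$ is their Gauss curvature. Therefore
\begin{equation}\label{div}
\dv X=\frac v{2\rho}\Big(|\nabla^2v|^2-(\Delta v)^2+(R-2K_\Gamma)\rho^2\Big)+2(1-\rho)\Delta v .
\end{equation}
On $\partial N_0$, we write $q=|\nabla_\partial v|$ and $s=\partial_\mu v$. Except at two points, $q=0$ implies $\rho=0$. Where $q>0$, let $e=\nabla_\partial v/q$, let $T$ be a unit tangent of $\partial\Gamma_t$, and define $\vartheta$ by $s=q\sinh\vartheta$, so that $\rho=q\cosh\vartheta$. The co-normal of $\Gamma_t$ is $(q\mu-se)/\rho$. If $k_\Gamma$ denotes the geodesic curvature of $\partial\Gamma_t$ in $\Gamma_t$, we find
\begin{align*}
\rho\,q\,k_\Gamma&=q^2A_S(T,T)-s\,\nabla_\partial^2v(T,T),\\
\rho\,Y\cdot\mu&=q\,e(s)-q^2A_S(e,e)-s\,(\Delta_\partial v+H_Ss).
\end{align*}
Hence $qk_\Gamma$ is bounded and $Y\cdot\mu-qk_\Gamma=-H_S\rho+\nabla_\partial v\cdot\nabla_\partial\vartheta$; cf. \cite[Proposition 2.1]{AKY}. We put
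$$
Q=X\cdot\mu-v\,q\,k_\Gamma=v\big(-H_S\rho+\nabla_\partial v\cdot\nabla_\partial\vartheta\big)+(2-\rho)s,
$$
and $Q=0$ where $q=0$. The divergence theorem, the co-area formula, the Gauss-Bonnet theorem and Lemma \ref{euler} imply
\begin{equation}\label{ineq}
\int_{\{\rho>0\}}\Big[\frac v{2\rho}\big(|\nabla^2v|^2-(\Delta v)^2+R\rho^2\big)+2(1-\rho)\Delta v\Big]\leq2\pi\int_{V(B')}t\,dt+\int_{\partial N_0}Q .
\end{equation}
Critical points are treated as in \cite{Stern,BS}. Namely, let $X_\sigma$ be defined like $X$ with $\rho_\sigma=\sqrt{\rho^2+\sigma}$ in place of $\rho$. Where $v$ is harmonic, $\dv X_\sigma=v\Delta\rho_\sigma\geq-v|\Rc|\rho$, and elsewhere $\rho\geq1/2$. So $\dv X_\sigma\geq-C'\rho$ with $C'$ independent of $\sigma$. We use this bound on $v^{-1}(\mathcal O)$, where $\mathcal O$ is an open set containing the critical values of $v$ and $v|_{\partial N_0}$, and let $\sigma\to0$. Then $\dv X_\sigma$ converges uniformly to \eqref{div} on the complement, and $X_\sigma\cdot\mu$ converges boundedly. By Sard's theorem, we may now shrink $\mathcal O$ to a null set, which gives \eqref{ineq}.

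For the function $V$ on $B'$, the right-hand side of \eqref{ineq} is zero by the Gauss-Bonnet theorem. To compare with this case, we put $\vartheta_0=\operatorname{artanh}(bv)$, so that $\sinh\vartheta_0=\gamma(v)$. We have $v\,\nabla_\partial v\cdot\nabla_\partial\vartheta_0=\frac12q^2\sinh2\vartheta_0$ and $\rho s=\frac12q^2\sinh2\vartheta$. This leads to the identity
\begin{equation}\label{cancel}
Q+(H_S-2b)v\rho=v\,\nabla_\partial v\cdot\nabla_\partial(\vartheta-\vartheta_0)+2\rho(\tanh\vartheta-\tanh\vartheta_0)-\tfrac12q^2(\sinh2\vartheta-\sinh2\vartheta_0).
\end{equation}
In particular, the integrand $Q$ belonging to $V$ vanishes on $\partial B'\cap\partial B_b$. Moreover, $Q=0$ on the minimal spheres, and $v=V$ for $|y|\geq3l$. The right-hand side of \eqref{ineq} therefore equals the integral of $Q$ over $S'\cap\{|y|\leq3l\}$. We estimate the right-hand side of \eqref{cancel} on this set.

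For $|y|\leq2l$, there holds $\sinh\vartheta=\gamma(v)\phi(q)$. The expression vanishes where $q\geq\tau$. Elsewhere, it is bounded by $c\tau(1+|\nabla_\partial^2v|)$ because $q\phi'(q)\leq\tau$. By Lemma \ref{exist}, its integral is $o(1)$.

For $2l\leq|y|\leq3l$, the function $\vartheta-\vartheta_0$ is $O(\beta)$ and vanishes on the two boundary circles. After an integration by parts, the integral over this annulus becomes
$$
\int(\vartheta-\vartheta_0)\Big[-\dv_\partial(v\nabla_\partial v)+2\rho\cosh^{-2}\vartheta_0-q^2\cosh2\vartheta_0\Big]+O(\beta^2).
$$
If $v$ is replaced by $V$, the bracket equals $-(1-3b^2V^2)+2(1-b^2V^2)-(1+b^2V^2)=0$. By \eqref{c2}, the integral is thus $O(\beta^2)$.

Finally, $\Delta v$ is supported in $\{2l\leq|y|\leq3l\}$, where $\Delta v$ and $1-\rho$ are $O(\beta)$. The lemma follows from \eqref{ineq} and the assumptions on $R$ and $H_S$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{key}]
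We extend $\tilde\xi=v-V$ by zero to $B_b\cap\{|y|\geq2\epsilon\}$. On $\{|y|\geq\epsilon_1\}$, the metric is flat and $\rho\leq2$, so the integral of $|\nabla^2\tilde\xi|^2$ over this set is at most $2I$. Let $y\in B_b$ with $|y|=\epsilon_1$. The unit vectors $e$ with $e\cdot y\geq0$ and $e\cdot p\leq-1/2$ form a set of area at least $\pi/2$. For each of them, the segment from $y$ to $y+3le$ stays in $B_b\cap\{|y|\geq\epsilon_1\}$ and
$$
\tilde\xi(y)=\int_0^{3l}t\,\nabla^2\tilde\xi|_{y+te}(e,e)\,dt .
$$
Averaging over $e$ and using the Cauchy-Schwarz inequality, we get $|\xi(y)|^2\leq cI$. Lemma \ref{decay} with $r=\epsilon_1$ then gives $\beta^2\leq c\epsilon_1I$. We fix $\epsilon_1$ such that the term $c\beta^2$ in Lemma \ref{stern} is at most $I/8$, and then we fix $\epsilon$.

From now on, constants $C$ may depend on $\epsilon$. By Lemma \ref{exist}, $\rho\leq C$ on $\{|y|\geq2\epsilon\}$. The Euclidean Hessian of $\tilde\xi$ thus has $L^2$-norm at most $C(\sqrt I+\delta)$ on this set. By the Poincar\'e and trace inequalities, $v\rho-V$ obeys the same bound in $L^2(U)$ and in $L^2(U\cap S')$. As $|R|$ and $|H_S-2b|$ are at most $C\delta$ on $U$, Lemma \ref{stern} becomes
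$$
\frac18I+\frac12\int_UVR+\int_{U\cap S'}V(H_S-2b)\leq C\delta(\sqrt I+\delta)+o(1).
$$
We apply Young's inequality and let $\tau\to0$.
\end{proof}

\section{Quasi-spherical extensions with free boundary}
\subsection{A monotonicity formula}
We return to the unit ball. Consider a smooth family of strictly convex free boundary discs $\Sigma^t\subset B$, defined for $t$ in a neighbourhood of $[t_0,t_1]$, that move away from their convex side with normal speed $f>0$. Following the normals, we write $\bar g=f^2dt^2+h_t$ on $\bar D\times[t_0,t_1]$. Given a positive function $z$, we put
$$
g_z=z^{-2}f^2dt^2+h_t .
$$
In this metric, the leaves have mean curvature $z\bar H$ and are orthogonal to the side, whose mean curvature is $1+\partial_\mu\log(f/z)$. The case $z=1$ shows that $\partial_\mu f=f$. We always assume that $\partial_\mu z=0$, which means that $H_S=2$. The first variation of the mean curvature and the Gauss equation give
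\begin{equation}\label{evol}
\partial_t(z\bar H\,\mathrm{d}vol_{h_t})=\Big[-\Delta(f/z)+fK(z+1/z)-\frac{fR(g_z)}{2z}\Big]\mathrm{d}vol_{h_t},
\end{equation}
where $\Delta$ and $K$ refer to $h_t$. We define
$$
m_a(z)=\int_{\Sigma^t}V_a\bar H(1-z),\qquad P_a=V_aK+\bar H\,\partial_\nu V_a .
$$
There holds $\Delta V_a=-\bar H\partial_\nu V_a$ and $\partial_tV_a=f\partial_\nu V_a$. Moreover, both $V_a$ and $f/z$ agree with their co-normal derivatives on $\partial D$, so that Green's formula produces no boundary term. We obtain the following free boundary version of the monotonicity formula in \cite{LM}:
\begin{equation}\label{mono}
\frac d{dt}m_a(z)=-\int_{\Sigma^t}fP_a\frac{(z-1)^2}z+\frac12\int_{\Sigma^t}V_a\,R(g_z)\frac fz .
\end{equation}
\begin{lem}\label{flow}
Suppose that $V_a>0$ and $P_a>0$ on the leaves for some $a$. Let $z_0$ be fillable on $\Sigma^{t_0}$ and $\sigma>0$. Then there is a smooth positive function $z$ on $\bar D\times[t_0,t_1]$ with $R(g_z)=0$, $\partial_\mu z=0$ and $z_0-\sigma\leq z(t_0)\leq z_0$. It is fillable on every leaf.
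\end{lem}
\begin{proof}
In terms of $w=f/(zV_a)$, the problem reads
$$
\partial_tw=\frac{w^2}{f\bar H}\dv(V_a^2\nabla w)-\frac{V_aP_a}{f\bar H}w^3+\psi\,w,\qquad\partial_\mu w=0,
$$
where $\psi$ is a smooth function determined by the foliation. The maximum principle bounds $w$ from above and away from zero. Hence smooth positive initial data that satisfy the Neumann condition give rise to a solution up to time $t_1$, which is smooth after the initial time, see \cite{Lie2}. We may assume that $\sigma<\min z_0$. We choose such data with $z$ close to $z_0-\sigma/2$ and start the flow shortly before $t_0$. Barriers that are linear in $t$ give the bounds for $z(t_0)$. Attaching $(\bar D\times[t_0,t],g_z)$ to a piecewise smooth fill-in for $z_0$ shows that $z(t)$ is fillable.
\end{proof}

\subsection{The foliation by spherical caps}
We fix unit vectors $p$ and $a$ with $a\cdot p>0$ and put
$$
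b=\min\{a\cdot p,b_0\},\qquad r_*=b\epsilon/2 .
$$
We consider the caps $\Sigma_r$ around $p$ for $r\leq6b\epsilon\leq1/100$, with $t=r$. Here, $\bar H=2/r$, $f=V_p/\sqrt{1+r^2}$ and $\big||x-p|-r\big|\leq r^2$. It follows that
\begin{equation}\label{bounds}
0.98\leq f\leq V_p\leq1,\qquad0.9\leq r^2P_p\leq1,\qquad V_a\geq b/2,\qquad r^2P_a\geq b/2 .
\end{equation}
Since $f$ is a multiple of $V_p$ on each leaf, \eqref{evol} shows that $\partial_r(V_p\bar H\,\mathrm{d}vol_{h_r})=2fP_p\,\mathrm{d}vol_{h_r}$ and that $R(g_z)=0$ is equivalent to
\begin{equation}\label{round}
V_p\bar H\,\partial_rz=\dv(V_pfz^{-2}\nabla z)+fP_p(1/z-z).
\end{equation}
By the maximum principle, $\max|z-1|$ is non-increasing. As $fP_p\geq V_p\bar H/(4r)$, a solution starting at $r_0$ also satisfies
\begin{equation}\label{lower}
z^2\geq1-(r_0/r)^{1/2}.
\end{equation}
\begin{lem}\label{quad}
There are universal constants $\delta_1\in(0,1/4)$ and $C$ such that every fillable function $z\geq1-\delta_1$ on $\Sigma_{r_*}$ satisfies
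$$
m_a(z)\geq-Cb\int_{\Sigma_{r_*}}\bar H\,\frac{(z-1)^2}z .
$$
\end{lem}
\begin{proof}
If $a\cdot p>b_0$, then $a$ is a combination, with coefficients in $[0,1/b_0]$, of two unit vectors $a_\pm$ with $a_\pm\cdot p=b_0$. So we may assume that $a\cdot p=b$. The function $z_0=\min\{z,1+\delta_1\}$ is fillable, and both $z-z_0$ and $(z_0-1)^2$ are bounded by $2\delta_1^{-1}(z-1)^2/z$. Rescaling by $1/b$ as in Section 4, we see that it suffices to prove
\begin{equation}\label{goal}
\int V\bar H(1-z_0)\geq-C\,|z_0-1|_{L^2}^2
\end{equation}
in the rescaled picture, which we use for all norms and integrals below.

Let $\tilde z$ be the solution on $[r_*,6b\epsilon]$ that Lemma \ref{flow} provides for $z_0$ and $\sigma\leq\delta_1$. Then $|\tilde z-1|\leq2\delta_1$. The rescaled foliation depends smoothly on $b\in[0,b_0]$, so \eqref{round} is uniformly parabolic. Thus $\tilde z$ has universally bounded derivatives for $r\geq3r_*/2$. We now regard \eqref{round} as a homogeneous linear equation for $\tilde z-1$. The energy estimate and the Schauder estimates give
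$$
\delta=|\tilde z-1|_{C^{n_0}(\{\epsilon\leq|y|\leq5\epsilon\})}\leq C\,|\tilde z(r_*)-1|_{L^2}\leq C\delta_1 .
$$
Let $\zeta_2$ be a fixed cut-off function of $r/b$ that equals $1$ for $r\leq3b\epsilon$ and $0$ for $r\geq4b\epsilon$. Then $\zeta_2g_{\tilde z}+(1-\zeta_2)\bar g=g_{\hat z}$ for a function $\hat z$ with $\partial_\mu\hat z=0$. Let $g_j$ be the metrics from Lemma \ref{approx} on the fill-in extended by $g_{\tilde z}$. Adding the rest of the ball, we obtain metrics $\zeta_2g_j+(1-\zeta_2)\bar g$ on an $\epsilon$-modification of $B_b$. If $\delta_1$ is small and $j$ is large, Proposition \ref{key} applies to them. In the limit, we find $\int_UV\,R(g_{\hat z})\leq C\delta^2$.

We integrate \eqref{mono} for $\hat z$ from $r_*$ to $4b\epsilon$, where $\hat z=1$. Since $P_a>0$ and $R(g_{\hat z})$ is supported in $U$, this gives $\int V\bar H(1-\tilde z(r_*))\geq-C\delta^2$. Letting $\sigma\to0$ proves \eqref{goal}.
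\end{proof}
The next lemma shows that the error in Lemma \ref{quad} is present at all smaller scales. With $c_0$ from Lemma \ref{spin} and $Z=1000\,c_0$, we put
$$
\eta(z)=\begin{dcases}(z-1)^2&\text{if }z\leq Z,\\(Z-1)(2z-Z-1)&\text{if }z\geq Z,\end{dcases}\qquad E(r)=\int_{\Sigma_r}V_p\bar H\,\eta(z).
$$
Note that $\eta\leq C(z-1)^2/z$ for all $z>0$ and that $(z-1)^2/z\leq C\eta$ for $z\geq1/2$.
\begin{lem}\label{entropy}
If $z$ solves \eqref{round} and is fillable on every leaf, then $E$ is non-increasing.
\end{lem}
\begin{proof}
The function $\eta$ is of class $C^{1,1}$, and we compute
$$
E'=\int_{\Sigma_r}fP_p\big[2\eta-(z-1/z)\eta'\big]-\int_{\Sigma_r}V_pf\,\eta''z^{-2}|\nabla z|^2 .
$$
The bracket equals $-2(z-1)^2/z$ if $z\leq Z$ and is at most $2Zz$ if $z\geq Z$. By \eqref{bounds},
$$
E'\leq\frac{2Z}{r^2}\int_{\{z\geq Z\}}z-\int_{\{z<Z\}}z^{-2}|\nabla z|^2 .
$$
We apply Lemma \ref{spin} to the positive part $\psi$ of $\sqrt{\min\{z,Z\}}-\sqrt Z/10$. On its support, $c_0\leq z/10$. The triangle inequality in $L^2$ thus gives
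$$
\Big(\frac9{10}\Big)^2\int_{\Sigma_r}z\psi^2\leq r^2\int_{\Sigma_r}z^{-1}|\nabla\psi|^2\leq\frac{r^2}4\int_{\{z<Z\}}z^{-2}|\nabla z|^2 .
$$
On $\{z\geq Z\}$, there holds $\psi^2=(9/10)^2Z$. Since $4(9/10)^4>2$, we conclude that $E'\leq0$.
\end{proof}
\begin{prop}\label{caps}
There is a universal constant $\epsilon_0>0$ such that $m_a(z_0)\geq0$ whenever $r_0\leq\epsilon_0\,a\cdot p$ and $z_0$ is fillable on $\Sigma_{r_0}$.
\end{prop}
\begin{proof}
As $b\geq b_0\,a\cdot p$, the ratio $r_*/r_0\geq b_0\epsilon/(2\epsilon_0)$ is as large as we like. Let $z$ be the solution on $[r_0,r_*]$ from Lemma \ref{flow}. By \eqref{lower}, $z(r_*)\geq1-\delta_1$. Lemma \ref{quad} gives $m_a(z(r_*))\geq-CbE(r_*)$. On the other hand, \eqref{mono}, \eqref{bounds} and Lemma \ref{entropy} imply
$$
m_a(z(r_0))-m_a(z(r_*))\geq\frac bC\int_{r_0}^{r_*}E(r)\,\frac{dr}r\geq\frac bC\,E(r_*)\log\frac{r_*}{r_0}.
$$
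If $\log(r_*/r_0)\geq C^2$, it follows that $m_a(z(r_0))\geq0$. We let $\sigma\to0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{pointwise}}
Let $d=\diam(h)<1/\Lambda$ and $p\in F(\partial D)$. Then $F(\bar D)$ lies within distance $d$ of $p$. So does $\Omega$, because the tangent plane of $F$ at $p$ supports $\Omega$ and passes through the origin.

\subsection{Positivity.}
Assume \eqref{cone}. We connect $F(\bar D)$ to a spherical cap by a foliation with $P_a>0$. The inversion
$$
J(x)=-p+4\,\frac{x+p}{|x+p|^2}
$$
maps $B\setminus\{-p\}$ to the half-space $\{x\cdot p\geq1\}$. It fixes $p$, where its differential is the reflection in $p^\perp$, and $J^*\bar g=\lambda^{-2}\bar g$ with $\lambda=|x+p|^2/4$. Consider a surface within distance $O(d)$ of $p$ with principal curvatures $\kappa_i$. If $\tilde\nu$ is the normal of its image, the principal curvatures of the image are
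\begin{equation}\label{inv}
\tilde\kappa_i=\lambda\kappa_i-\partial_\nu\lambda=(1+O(d))\,\kappa_i+\tilde\nu\cdot p+O(d).
\end{equation}
Since $\kappa>3$, the disc $J(F(\bar D))$ is strictly convex. It meets the plane $\{x\cdot p=1\}$ orthogonally, so its double is a closed, strictly convex surface of class $C^2$. Its support function $\varphi$ with respect to $p$ is therefore a smooth function on the hemisphere $\{\tilde\nu\cdot p\geq0\}$ that satisfies the Neumann condition, and $\varphi<2d$.

For $t$ in a neighbourhood of $[0,1]$, the support functions $(1-t)\varphi+2dt$ define strictly convex discs that are orthogonal to the plane and move outward with speed $2d-\varphi>0$. Let $\Sigma^t$ be their preimages under $J$. Then $\Sigma^0=F(\bar D)$ and $\Sigma^1=\Sigma_{r_0}$ with $r_0\leq3d$. For each fixed $\tilde\nu$, the inverse of the shape operator of $J(\Sigma^t)$ is affine in $t$. Using \eqref{inv} twice, we see that the principal curvatures of $\Sigma^t$, $t\in[0,1]$, are at least
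$$
\kappa'=(1-O(d))\min\{\kappa,(2d)^{-1}-1\}.
$$
Moreover, $V_a\geq(1-O(1/\Lambda))\min a\cdot F$ on these leaves. If $\Lambda$ is large, \eqref{cone} gives $V_a\kappa'>2$. As $K\geq\kappa'\bar H/2$ and $|\partial_\nu V_a|\leq1$, we obtain $P_a>0$. We may also assume that $r_0\leq\epsilon_0\,a\cdot p$.

The function $z_0=H/\bar H$ is fillable on $\Sigma^0$, and $m_a(z_0)=a\cdot\mathbf m$. For the solution from Lemma \ref{flow}, formula \eqref{mono} and Proposition \ref{caps} give $m_a(z(0))\geq m_a(z(1))\geq0$. Letting $\sigma\to0$, we conclude that $a\cdot\mathbf m\geq0$.

\subsection{Rigidity.}
Clearly, $\mathbf m=0$ for $M=\Omega$. For the converse and for Theorem \ref{pointwise}, we use the principle that minimisers of mass are static; cf. \cite{Cor}. We first claim that, for every $a$ in an open subset of $\mathbb S^2$, there are $\lambda\geq0$ and a potential $W\geq0$ on $M$, not both zero, such that
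\begin{equation}\label{mult}
W=\lambda\,a\cdot F\ \text{ on }\Sigma,\qquad\int_MWR=\int_SW(H_S-2)=0 .
\end{equation}

Suppose that equality holds in Theorem \ref{main}. As \eqref{cone} is an open condition on $a$, it follows that $\mathbf m=0$. Let $a$ be any vector satisfying \eqref{cone}. For $k\in\mathcal X(M)$ and $s\in\mathbb{R}$, consider
$$
\Big(R'+sR,\ \ H_S'+s(H_S-2),\ \ \int_\Sigma(a\cdot F)H'\Big).
$$
If this triple were strictly positive, then $R(g+tk)=(1-ts)R+t(R'+sR)+O(t^2)$ would be positive for small $t>0$, and likewise $H_S>2$. We would obtain a fill-in with $a\cdot\mathbf m<0$, which is impossible. The Hahn-Banach theorem and Lemma \ref{dual} now give \eqref{mult}.

In the situation of Theorem \ref{pointwise}, let $\tilde M\subset B$ be the cylinder between $F(\bar D)$ and $\Sigma_{2d}$. Then $M\cup\tilde M$ is a piecewise smooth fill-in whose outer face has the Euclidean mean curvature. If $\Lambda>2/\epsilon_0$, Proposition \ref{caps} applies to $\Sigma_{2d}$ for all $a$ near $p$. We repeat the previous argument with $k\in\mathcal X(M)$, $\tilde k\in\mathcal X(\tilde M)$ and $s\in\mathbb{R}$, replacing the last entry of the triple by the four entries
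$$
R'(\tilde k),\qquad H_S'(\tilde k),\qquad\big(H'(k)+H'(\tilde k)+s(H-\bar H)\big)\big|_\Sigma,\qquad\int_{\Sigma_{2d}}V_aH'(\tilde k).
$$
Here, each mean curvature refers to the outward normal of its own piece. By Proposition \ref{caps}, the six entries are never all positive. We apply Lemma \ref{dual} to both pieces and find potentials $W\geq0$ on $M$ and $\tilde W$ on $\tilde M$ that agree on $\Sigma$, with $\tilde W=\lambda V_a$ on $\Sigma_{2d}$. As $\tilde W$ is linear, $\tilde W=\lambda V_a$ everywhere. The coefficient of $s$ is a vanishing sum of non-negative terms, and \eqref{mult} follows again.

If $\lambda=0$ in \eqref{mult}, then $W$ and $\nabla^2W$ vanish along $\Sigma$, so that $H\,\partial_\nu W=0$. This forces $W=0$, a contradiction. Hence $\lambda>0$, and $W$ is positive on a dense set. Thus $R=0$ and $H_S=2$. Taking linear combinations, we obtain a map $\Phi:M\to\mathbb{R}^3$ that extends $F$ and whose components are linearly independent potentials.

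This implies that $g$ is flat; cf. \cite{MT}. Indeed, given $x\in M$, the gradients of the potentials vanishing at $x$ contain a two-plane $\Pi\subset T_xM$. Let $e_1,e_2,e_3$ be orthonormal with $e_3=\nabla W\in\Pi$, where $W(x)=0$. Differentiating $\nabla^2W=W\Rc$ and commuting derivatives, we see that $-\Rc(e_1,e_1)$ is the sectional curvature of $e_1\wedge e_3$. Since $R=0$, this curvature equals $-\Rc(e_2,e_2)$. So $\Rc$ is a multiple of $g$ on every plane that contains $\Pi^\perp$. These planes cover $T_xM$, and thus $\Rc=0$.

Consequently, $\nabla d\Phi=0$. The tensor $T=\Phi^*\bar g-g$ is parallel and vanishes on $T\Sigma\times T\Sigma$. By the Gauss equation and $H>0$, the form $A$ is positive definite. Differentiating $T(X,X)=0$ along a tangent field $X$ of $\Sigma$ gives $A(X,X)\,T(\nu,X)=0$. Differentiating $T(\nu,X)=0$ then gives $T(\nu,\nu)=0$. So $\Phi$ is a local isometry. The boundary condition for potentials and $H_S=2$ show that $\partial_\mu\Phi=\Phi$ and $A_S=g|_S$. In particular, $\Phi(S)\subset\mathbb S^2$.

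The boundary of $M$ is now known to be locally convex. Any two points are thus joined by a minimising geodesic, which $\Phi$ maps to a straight segment. Hence $\Phi$ is an isometry onto a convex body bounded by $F(\bar D)$ and a part of $\mathbb S^2$. This body is $\Omega$. \qed

\appendix
\section{Explicit counterexamples with negative Schwarzschild mass}
The evidence for the conjecture in \cite[Appendix B]{Koe} comes from the metrics $g_m=(1+\frac m{2|x|})^4\bar g$ with $m>0$. The same construction gives counterexamples if $m<0$. For small $|m|$, the coordinate sphere of radius $\lambda_m=1-2m+O(m^2)$ is umbilical with mean curvature $2$. Let $\Omega_1$ be the convex body cut off by the cap $\Sigma_1$. It does not contain the origin, so $(\lambda_m\Omega_1,g_m)$ is a scalar flat fill-in of a metric $h_m\in\mathcal G$ for either sign of $m$.

The embedding of $h_m$ is a surface of revolution that depends smoothly on $m$. Let $\bar S$ be the spherical face of its convex body. We parametrise the fill-in and this body by $\Omega_1$ such that the difference of the two metrics lies in $\mathcal X(\Omega_1)$. Then \eqref{green} with $V=1$ gives
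$$
\int_\Sigma(\bar H-H)=|S|-|\bar S|+O(m^2).
$$
Up to $O(m^2)$, we have $|S|=2\pi(1-2m)(1-1/\sqrt2)$, and $\partial\Sigma$ has length $\sqrt2\,\pi(1-m)$. The latter implies that $|\bar S|=2\pi(1-(1+m)/\sqrt2)$. Therefore
$$
\int_\Sigma(\bar H-H)=(3\sqrt2-4)\,\pi\,m+O(m^2).
$$
For small $m>0$, the sign agrees with the numerical results in \cite{Koe}. For small $m<0$, it is negative.

\end{document}
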